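\documentclass[12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\pd}{\mathsf{d}}
\newcommand{\ep}{\varepsilon}
\def\<{\langle}\def\>{\rangle}

\begin{document}

\begin{center}
{\Large\bf SPDEs with measurable drift and non-Lipschitz\\[3pt] noise of bounded covariance}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
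\noindent{\bf Abstract.}
We prove a comparison theorem, pathwise uniqueness and strong existence for a stochastic heat equation on $[0,1]$ whose noise has bounded spatial covariance and may consist of a single Brownian motion. The diffusion coefficient is nonnegative. Where it is positive, the drift need only be Borel and locally bounded, and the diffusion coefficient may have any positive H\"older order if its quadratic variation is finite. The Dirichlet, Neumann or mixed boundary data are random and independent of the noise. For data depending on the noise we obtain strong existence, and uniqueness for all but countably many translates of the data. A condition is imposed at the zeros of the diffusion coefficient. An example shows that its exponent is optimal, and that pathwise uniqueness does not pass from the one-dimensional SDE to the SPDE.

\medskip
\textit{Mathematics Subject Classifications (2020)}: 60H15; 60H50.

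\medskip
\textit{Key words and phrases}: Stochastic partial differential equation; colored noise; boundary conditions; measurable drift; pathwise uniqueness; comparison theorem.
\end{quote}

\section{Introduction and main results}

Equations for the densities of branching systems have motivated much work on the stochastic partial differential equation (SPDE)
\begin{equation}\label{spde}
\frac{\partial Y_t(x)}{\partial t}=\frac12\Delta Y_t(x)+G(Y_t(x))+H(Y_t(x))\dot W_t(x)
\end{equation}
with non-Lipschitz coefficients. For space-time white noise and Lipschitz $G$, pathwise uniqueness holds when $H$ is H\"older of order $\gamma>3/4$ (Mytnik and Perkins \cite{MP}) or $\gamma=3/4$ (Li \textit{et al.} \cite{LXY}), and it can fail for $\gamma<3/4$ (Mueller \textit{et al.} \cite{MMP}). Colored noise was studied by Mytnik \textit{et al.} \cite{MPS} and Rippl and Sturm \cite{RS}. For noise with bounded covariance on $[0,1]$ and nonhomogeneous boundary conditions, Xiong and Yang \cite{XY} proved comparison, pathwise uniqueness and strong existence when $\gamma\ge1/2$ and $G$ is continuous and satisfies a one-sided Osgood condition.

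More is known for the stochastic differential equation (SDE)
\begin{equation}\label{sde}
\dd X_t=G(X_t)\dd t+H(X_t)\dd B_t .
\end{equation}
If $H$ is bounded away from zero, then $G$ may be any bounded Borel function (Zvonkin \cite{Z}), and $H$ need only have finite quadratic variation (Nakao \cite{N}, Le Gall \cite{LG}). For \eqref{spde} with white noise, irregular drifts were treated in \cite{GP,BGP,Gy,MN} by combining a comparison theorem with a Girsanov transformation that removes the drift. In the setting of \cite{XY} the drift cannot in general be removed: if $W$ is a single Brownian motion, a change of measure only produces spatially constant multiples of $H(Y_t)$. The Hilbert space results \cite{DFPR,ABGS} do not apply either, since they concern additive noise acting on every Fourier mode.

In this paper we extend the theorems of \cite{XY} to coefficients of Zvonkin--Le Gall type. The noise $W$ is a Gaussian martingale measure on $[0,\infty)\times[0,1]$, white in time, with a bounded spatial covariance function $\kappa\ge0$. It is defined on a filtered space $(\Omega,\F,\F_t,\Pb)$ satisfying the usual conditions. Each endpoint $b\in\{0,1\}$ carries one of two conditions, in which $\partial_{\bf n}$ is the outward derivative:
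\begin{itemize}
\item[(D)] $Y_t(b)=\mu_b(t)$ for all $t\ge0$;
\item[(N)] $\partial_{\bf n}Y_t(b)=\mu_b(t)$ for all $t\ge0$.
\end{itemize}
The \emph{data} $D=(Y_0,\mu_0,\mu_1)$ consist of a function $Y_0\in C[0,1]$ and continuous adapted processes $\mu_0,\mu_1$, with $Y_0(b)=\mu_b(0)$ at Dirichlet endpoints. Data are ordered componentwise, and $D+a$ is obtained by adding the constant $a$ to each component. Put $\<f,g\>=\int_0^1fg\dd x$.

\begin{definition}
A continuous adapted field $Y$ is a solution to \eqref{spde} with data $D$ if, for every $f\in C^2[0,1]$ satisfying the homogeneous boundary conditions,
\[
\<Y_t,f\>=\<Y_0,f\>+\int_0^t\big[\tfrac12\<Y_s,f''\>+\tfrac12F_s(f)+\<G(Y_s),f\>\big]\dd s
+\int_0^t\!\!\int_0^1H(Y_s(x))f(x)W(\mathrm ds,\mathrm dx).
\]
Here $F_s(f)$ is the sum of $f(b)\mu_b(s)$ over Neumann endpoints and of $-\partial_{\bf n}f(b)\mu_b(s)$ over Dirichlet endpoints.
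\end{definition}

Let $\zeta$ be an $\F_0$-measurable random element of a Polish space, and let $(\G_t)$ be the augmented filtration generated by $\zeta$ and $W$. We call the data \emph{admissible} if they are $(\G_t)$-adapted, and \emph{independent of the noise} if they are functions of $\zeta$ alone. The latter case covers all boundary processes that are sampled in advance. A solution is \emph{strong} if it is $(\G_t)$-adapted. We use the following conditions.

\begin{condition}\label{cK}
There is $c_0\in(0,1]$ such that $\kappa(x,y)\ge c_0$ whenever $|x-y|\le c_0$.
\end{condition}

\begin{condition}\label{cH}
On each compact interval, $H$ is H\"older continuous of some positive order and $\sup\sum_j|H(y_{j+1})-H(y_j)|^2<\infty$, the supremum being over all partitions. Each zero of $H$ has a neighborhood on which $H$ is H\"older continuous of order $1/2$.
\end{condition}

\begin{condition}\label{cG}
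We have $G=G_0+R$, where:
\begin{itemize}
\item[(i)] $G_0$ is continuous, and for each $n$ there is a nondecreasing concave $r_n\ge0$ with $\int_{0+}\mathrm dy/r_n(y)=\infty$ and $G_0(y)-G_0(z)\le r_n(y-z)$ for $-n\le z\le y\le n$;
\item[(ii)] $R$ is Borel and locally bounded, and for every $\ep>0$ the inequality $|R|\le\ep|H|$ holds in a neighborhood of each zero of $H$;
\item[(iii)] either $R\equiv0$ or $H\ge0$.
\end{itemize}
\end{condition}

Condition \ref{cK} holds if $\kappa$ is continuous and positive on the diagonal, in particular if $\kappa\equiv1$. \emph{When $H>0$, Condition \ref{cG} holds for every locally bounded Borel function $G$.} One may then take $H(y)=1+|y|^\gamma$ with any $\gamma\in(0,1]$. A degenerate example is $H(y)=\sqrt{(y(1-y))^+}$ and $G=sH^2$, with an arbitrary bounded Borel selection function $s$.

\begin{theorem}[Comparison theorem]\label{tC}
Suppose that Conditions \ref{cK}--\ref{cG} hold, and let $G_1\le G\le G_2$ be locally bounded Borel functions. For $i=1,2$ let $Y^{(i)}$ solve \eqref{spde} with drift $G_i$ and data $D_i$, on the same filtered space, with the same noise and the same types of boundary conditions. Assume that $D_1\le D_2$ and that one of the following holds:
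\begin{itemize}
\item[(a)] $R\equiv0$;
\item[(b)] $D_1$ and $D_2$ are independent of the noise;
\item[(c)] $D_1$ and $D_2$ are admissible, and almost surely $\mu^{(1)}_b(t)<\mu^{(2)}_b(t)$ for all $b$ and $t$.
\end{itemize}
Then $\Pb\{Y^{(1)}_t(x)\le Y^{(2)}_t(x)\text{ for all }t\ge0,\ x\in[0,1]\}=1$.
\end{theorem}

If $R\equiv0$ and $H$ is locally $1/2$-H\"older, the proof does not use Condition \ref{cK}. This special case contains \cite[Theorem 1.4]{XY}.

\begin{corollary}[Pathwise uniqueness]\label{cU}
Under Conditions \ref{cK}--\ref{cG}, pathwise uniqueness holds for \eqref{spde} if the data are independent of the noise. If $R\equiv0$, it holds for all data.
\end{corollary}

\begin{theorem}[Existence]\label{tE}
Suppose that Conditions \ref{cK}--\ref{cG} hold and that $|G(y)|+|H(y)|\le C(1+|y|)$. For all admissible data $D$, equation \eqref{spde} has a strong solution. Moreover, pathwise uniqueness holds for the data $D+a$ for all but countably many $a\in\R$.
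\end{theorem}

If $\kappa\equiv1$ and the boundary conditions are homogeneous Neumann, every solution of \eqref{sde} is a spatially constant solution of \eqref{spde}. Hence, by Barlow's examples \cite{Ba}, quadratic variation cannot be replaced by $p$-variation for any $p>2$. By Girsanov's example $H(y)=|y|^\gamma$, $\gamma<1/2$, the order $1/2$ at the zeros cannot be lowered. One might hope that, conversely, \eqref{spde} is pathwise unique whenever \eqref{sde} is. This is false.

\begin{theorem}[Nonuniqueness]\label{tN}
Let $0<\alpha<1/2<\beta\le1$, $H(y)=(y^+)^\beta$ and $G(y)=1+(y^+)^\alpha$. Then \eqref{sde} is pathwise unique for every initial value. Under Condition \ref{cK}, both pathwise uniqueness and uniqueness in law fail for \eqref{spde} with $Y_0(x)=-(x-\frac12)^2$ and Dirichlet data $\mu_0=\mu_1=-\frac14$.
\end{theorem}

Here $G=1+H^{\alpha/\beta}$, and $\alpha/\beta$ takes every value in $(0,1)$. So in Condition \ref{cG}(ii) the bound $\ep|H|$ cannot be replaced by $|H|^\theta$ for any $\theta<1$. We leave open the borderline case $R=O(H)$ and the case of discontinuous $H$. When $R\not\equiv0$, we also leave open whether $H$ may change sign, and whether the countable set in Theorem \ref{tE} is empty for data that depend on the noise.

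The proof of Theorem \ref{tC} has two parts. First, comparison holds when the drifts are separated by a small multiple of $H$, because at small scales the noise averages the rough drift to less than this gap. Second, such a gap is produced by shifting one Brownian component of $W$, and the shift can be sent to zero. The combination of monotonicity with a change of measure is in the spirit of Gy\"ongy and Pardoux \cite{GP}, but here the drift is never removed. We also use the Yamada--Watanabe functions and coupling \cite{YW}, Le Gall's interpolation between two solutions \cite{LG}, and the density method of Fournier and Printems \cite{FP} and Debussche and Romito \cite{DR}.

Section 2 contains two lemmas on heat equations with boundary conditions. Theorems \ref{tC}, \ref{tE} and \ref{tN} are proved in Sections 3, 4 and 5, respectively.

\medskip
\textit{Notation:} We write $\|\cdot\|_0$, $\|\cdot\|_1$ and $\|\cdot\|$ for the supremum, $L^1$ and $L^2$ norms. Put $\kappa_0=\sup\kappa$ and $d_x=x\wedge(1-x)$. For two points $(s,y)$ and $(s',x)$, put $\pd=|s-s'|^{1/2}+|x-y|$. Fix an even smooth probability density $\varrho$ supported in $[-1,1]$, and set $\varrho_\ell=\ell^{-1}\varrho(\cdot/\ell)$. The positive constants $c$ and $C$ may vary between formulas.

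\section{Heat equations with boundary conditions}

Diagonalizing the covariance operator, we write $W(\mathrm dt,\mathrm dx)=e(x)\cdot\mathrm dB_t\dd x$. Here $B$ is a finite or infinite sequence of independent Brownian motions, $e$ is $\ell^2$-valued, and $\kappa(x,y)=e(x)\cdot e(y)$ a.e. Since $|\<e,f\>|^2\le\kappa_0\|f\|_1^2$, Lebesgue differentiation gives $|e|^2\le\kappa_0$ a.e. Put $\vartheta=\<e,1\>\in\ell^2$. Condition \ref{cK} gives
\begin{equation}\label{k}
k(x):=e(x)\cdot\vartheta=\int_0^1\kappa(x,y)\dd y\in[k_0,\kappa_0]\quad\text{a.e.},\qquad k_0:=c_0^2 .
\end{equation}

Let $p_t(x,y)$ and $P_t$ be the kernel and semigroup of $\frac12\Delta$ with the homogeneous boundary conditions. By the method of images, for $t\le T$,
\[
0\le p_t(x,y)\le Ct^{-1/2}e^{-c|x-y|^2/t},\qquad
\|p_t(x,\cdot)-p_{t+r}(x',\cdot)\|_1\le C\Big(1\wedge\frac{\sqrt r+|x-x'|}{\sqrt t}\Big).
\]

Let $g,h$ be bounded predictable fields. The continuous solution of $\partial_tu=\frac12\Delta u+g+h\dot W$ with given data, whose initial value may now be $\F_0$-measurable, is
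\begin{equation}\label{dec}
u=\tilde u+\bar u,\qquad \bar u_t=\int_0^tP_{t-s}g_s\dd s+\int_0^tP_{t-s}(h_se)\cdot\mathrm dB_s .
\end{equation}
Here $\tilde u$ is the classical solution of the heat equation with those data. For $p\ge2$, the Burkholder--Davis--Gundy (BDG) inequality gives
\begin{equation}\label{mom}
\|\bar u_s(y)-\bar u_{s'}(x)\|_{L^p(\Omega)}\le C\,\pd^{1/2}\sup_{t,z}\big\||g_t(z)|+|h_t(z)|\big\|_{L^p(\Omega)} .
\end{equation}
Let $[\bar u]_t$ be the $1/4$-H\"older seminorm of $\bar u$ on $[0,t]\times[0,1]$ with respect to $\pd$. By Kolmogorov's criterion, $[\bar u]_t$ is continuous in $t$, and $[\bar u]_0=0$.

We use some classical facts about $\tilde u$. It is continuous, smooth in the interior, and monotone in the data. For $t>0$, $\nabla\tilde u$ is continuous up to the Neumann endpoints. If the data are bounded by $N$, then $|\tilde u|\le C$ on $[0,T]\times[0,1]$, and interior estimates give
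\begin{equation}\label{int}
|\tilde u_s(y)-\tilde u_{s'}(x)|\le C\big(1\wedge\pd\tau^{-1/2}\big)\qquad\text{if } s,s'\in[\tau,T],\ d_x\ge\sqrt\tau .
\end{equation}

\begin{lemma}\label{lI}
Let $v$ be of the form \eqref{dec} with bounded nonpositive data. Write $-\nu_b$ for the datum at a Neumann endpoint, and put $\nu_b=0$ at a Dirichlet endpoint. Let $\Phi\in C^2(\R)$ vanish on $(-\infty,a]$ for some $a>0$. Then $1_{\{v>a\}}\nabla v$ is almost surely square integrable on $[0,T]\times[0,1]$. For every $\F_s$-measurable $\varphi\in H^1(0,1)$ and $t\ge s$,
\begin{align*}
\<\Phi(v_t)-\Phi(v_s),\varphi\>={}&-\frac12\int_s^t\Big[\<\nabla v_r,\nabla(\varphi\Phi'(v_r))\>+\sum_b\nu_b(r)\varphi(b)\Phi'(v_r(b))\Big]\dd r\\
&+\int_s^t\<\Phi'(v_r)g_r+\tfrac12\Phi''(v_r)h_r^2|e|^2,\varphi\>\dd r+\int_s^t\<\Phi'(v_r)h_re,\varphi\>\cdot\mathrm dB_r .
\end{align*}
\end{lemma}

\begin{proof}
Expansion in eigenfunctions gives $\E\int_0^T\|\nabla\bar v_r\|^2\dd r<\infty$. As $\delta\to0$, $P_\delta\bar v\to\bar v$ uniformly and in $L^2(0,T;H^1)$. The compact set $\{v\ge a/2\}$ avoids $t=0$ and the Dirichlet endpoints, so $\nabla\tilde v$ is bounded on it.

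For $0<x<1$, the process $v^\delta=\tilde v+P_\delta\bar v$ satisfies
\[
\dd v^\delta=(\tfrac12\Delta v^\delta+P_\delta g)\dd t+P_\delta(he)\cdot\mathrm dB .
\]
Apply It\^o's formula to $\Phi(v^\delta(x))$, multiply by $\varphi$, and integrate by parts over intervals increasing to $(0,1)$. Then let $\delta\to0$, using $P_\delta g\to g$ and $P_\delta(he)\to he$ in $L^2$.
\end{proof}

For $\gamma\in(0,1]$, let $\tau(t,x)$ be the minimum of $t/2$, of $|x-b|^2$ over Neumann endpoints $b$, and of $|x-b|^{2+\gamma}$ over Dirichlet endpoints $b$.

\begin{lemma}\label{lD}
Assume Condition \ref{cK}. Let $u$ be given by \eqref{dec}, with $g$, $h$ and the data bounded by $N$. Let $t\le T$, $0<\tau\le\tau(t,x)$, $\eta>0$ and $\Gamma\in\F_{t-\tau}$. Suppose that on $\Gamma$, for all $s,s'\in[t-\tau,t]$ and $y\in[0,1]$,
\begin{equation}\label{hol}
|h_{s'}(x)|\ge\eta,\qquad |h_s(y)-h_{s'}(x)|\le N(\pd\tau^{-1/2})^{\gamma/4}.
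\end{equation}
Then on $\Gamma$ the conditional law of $u_t(x)$ given $\F_{t-\tau}$ has a density $q$. With $\delta=\gamma/20$,
\[
\|q\|_0\le C\tau^{-1/2},\qquad \|q-q*\varrho_\ell\|_1\le C(\ell\tau^{-1/2})^\delta\quad(0<\ell\le\sqrt\tau).
\]
The constant $C$ depends only on $T,N,\eta,\gamma,c_0,\kappa_0$.
\end{lemma}

\begin{proof}
{\bf Step 1.} We work on $\Gamma$. For $0<r\le\tau$, let $m_r$ be the value of $u_t(x)$ obtained by setting $g=h=0$ and freezing the boundary data after time $t-r$. It is $\F_{t-r}$-measurable. Write
\[
u_t(x)=m_r+h_{t-r}(x)\mathcal N_r+Z_r,\qquad \mathcal N_r=\int_{t-r}^tP_{t-s}e(x)\cdot\mathrm dB_s .
\]
The variable $\mathcal N_r$ is centered Gaussian and independent of $\F_{t-r}$. Its variance is at most $\kappa_0r$. Since $\kappa\ge0$ and $\sqrt r\le d_x$, the variance is at least
\[
c_0\int_0^r\Big(\int_{|y-x|\le c_0\sqrt s/2}p_s(x,y)\dd y\Big)^2\dd s\ge cr .
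\]

The drift contributes at most $Nr$ to $Z_r$. A Neumann endpoint contributes at most $C\sqrt r\,e^{-c\tau/r}$. A Dirichlet endpoint $b$ contributes at most $Ce^{-c|x-b|^2/r}\le Cr$, because $r\le|x-b|^{2+\gamma}$. What remains is a stochastic integral, whose integrand has norm at most $C(r/\tau)^{\gamma/8}$ by \eqref{hol}. Hence, for every $p\ge2$,
\begin{equation}\label{Z}
\E\big[|Z_r|^p\,\big|\,\F_{t-r}\big]^{1/p}\le C_p\sqrt r\,(r/\tau)^{\gamma/8}.
\end{equation}

{\bf Step 2.} Let $\E'$ and $\Pb'$ denote conditioning on $\F_{t-\tau}$. Put $U=u_t(x)/\sqrt\tau$ and $q_\ell(\xi)=\E'\varrho_\ell(U-\xi)$. Given $\ell\le1$, set $\lambda=\ell^{1-\delta}$, $r=\lambda^2\tau$, $m=m_r/\sqrt\tau$ and $Z=Z_r/\sqrt\tau$. Since $(1-\delta)(1+5\delta)\ge1+2\delta$, \eqref{Z} shows that the event $\Lambda=\{|Z|>\ell^{1+\delta}\}$ satisfies $\Pb'(\Lambda)\le C\ell^2$.

The function $K=\varrho_\ell-\varrho_{\ell/2}$ has integral zero, is supported in $[-\ell,\ell]$, and satisfies $|K'|\le C\ell^{-2}$. Given $\F_{t-r}$, the variable $U-Z$ is Gaussian with mean $m$ and variance comparable to $\lambda^2$. Therefore
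\begin{align*}
|q_\ell(\xi)-q_{\ell/2}(\xi)|\le{}&C\ell^\delta\,\E'\big[\lambda^{-1}e^{-c|m-\xi|^2/\lambda^2}\big]+C\ell^{\delta-1}\Pb'\{|U-\xi|\le2\ell\}\\
&+\E'\big[(|K(U-\xi)|+|K(U-Z-\xi)|)1_\Lambda\big].
\end{align*}
Integration in $\xi$ gives $\|q_\ell-q_{\ell/2}\|_1\le C\ell^\delta$.

For $a\ge\ell$ we have $\Pb'\{|U-\xi|\le a\}\le4a\|q_\ell\|_0$. Also $\Pb\{|U-m|\le C\lambda\,|\,\F_{t-r}\}\ge1/2$, so $\Pb'\{|m-\xi|\le\lambda\}\le C\lambda\|q_\ell\|_0$ for all $\xi$. The same display thus gives
\[
\|q_\ell-q_{\ell/2}\|_0\le C\ell^\delta(1+\|q_\ell\|_0).
\]
Iterating these two bounds over dyadic scales, and then undoing the scaling by $\sqrt\tau$, proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{tC}}

We first prove comparison for drifts separated by a gap. Recall $k$ from \eqref{k}.

\begin{proposition}\label{pG}
Assume Conditions \ref{cK}--\ref{cG}, and let $G_1\le G\le G_2$ be locally bounded Borel functions. Let $\ep=0$ if $R\equiv0$, and let $\ep>0$ otherwise. For $i=1,2$ let $u_i$ solve \eqref{spde} with drift
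\[
g_i=G_i(u_i)+(-1)^i\ep kH(u_i)
\]
and arbitrary adapted data, with $u_1(0)\le u_2(0)$. Then almost surely $u_1\le u_2$ up to the time $\sigma_*=\inf\{t:\mu_b^{(1)}(t)>\mu_b^{(2)}(t)\text{ for some }b\}$.
\end{proposition}

We begin with a localization. Suppose that the order of the solutions fails before $\sigma_*$ with positive probability. Then we may condition on this event and restart at the infimum of the times of failure. It therefore suffices to treat $\F_0$-measurable ordered initial values with $\sigma_*>0$, and to find a stopping time $\sigma>0$ such that $u_1\le u_2$ on $[0,\sigma]$.

Conditioning on $\F_0$-events, we may assume that all data at time zero are bounded by $N-1$. On $[-N,N]$, $H$ is H\"older of some order $\gamma\le1/2$. By compactness there is $\eta>0$ such that, for $y,z\in[-N,N]$,
\begin{equation}\label{eta}
|H(y)-H(z)|^2\le C|y-z|\quad\text{and}\quad|R(y)|\le\tfrac12\ep k_0|H(y)|\qquad\text{if }|H(y)|\le6\eta .
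\end{equation}
Choose a smooth $\chi_i:[0,1]\to[0,1]$, constant near each endpoint, with $\chi_i=0$ on $\{|H(u_i(0))|\le2\eta\}$ and $\chi_i=1$ on $\{|H(u_i(0))|\ge3\eta\}$. These functions can be taken from a fixed countable family. After conditioning again, we may take them to be deterministic.

Let $\sigma$ be the minimum of $1$, $\sigma_*$, and the first time at which, for some $i$ and $b$,
\[
\|u_i(t)\|_0\vee|\mu_b^{(i)}(t)|\ge N,\quad\text{or}\quad\|H(u_i(t))-H(u_i(0))\|_0\ge\eta,\quad\text{or}\quad[\bar u_i]_t\ge1 .
\]
Then $\sigma>0$. After time $\sigma$ we redefine $u_i$ by \eqref{dec}, with zero drift, boundary data stopped at $\sigma$, and noise coefficient $h_i(t)=H(u_i(t\wedge\sigma))$. Put
\begin{gather*}
v=u_1-u_2,\qquad g=g_1-g_2,\qquad h=h_1-h_2,\\
u^\theta=u_2+\theta v,\qquad h^\theta=h_2+\theta h\qquad(0\le\theta\le1).
\end{gather*}
Lemma \ref{lI} applies to $v$. Let $t\le1$ and $\tau\le\tau(t,x)$. By \eqref{int} and the definition of $\sigma$, the field $h^\theta$ satisfies \eqref{hol}, with a larger $N$, on
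\begin{equation}\label{Gam}
\Gamma=\{\sigma>t-\tau,\ |h^\theta(0,x)|\ge2\eta\}.
\end{equation}
So Lemma \ref{lD} applies to $u^\theta$ on $\Gamma$. For $t\le1$ write
\[
S=t\wedge\sigma,\qquad m(t)=\E\|v_S^+\|_1,\qquad n_s=\sum_b\nu_b(s)1_{\{v_s(b)>0\}} .
\]

\begin{lemma}\label{lT}
We have $\displaystyle m(t)+\frac12\E\int_0^Sn_s\dd s\le\E\int_0^S\<1_{\{v_s>0\}},g_s\>\dd s$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Put $\Xi(s,x)=h_s(x)^2v_s(x)^{-1}1_{\{v_s(x)>0,\,s\le\sigma\}}$ and
\[
J=\{x:|h_1(0,x)|\ge5\eta,\ |h(0,x)|\le3\eta\}.
\]
If $x\notin J$ and $s\le\sigma$, then either $|h_1(s,x)|\le6\eta$, or $|h(s,x)|>\eta$ and hence $|v_s(x)|\ge c$. By \eqref{eta}, $\Xi\le C$ off $J$. If $x\in J$, then $|h^\theta(0,x)|\ge2\eta$ for every $\theta$.

Let $V(y)$ be the quadratic variation of $H$ on $[-N,y]$, extended by constants outside $[-N,N]$. It is nondecreasing and continuous \cite[Proposition 5.8]{FV}, and $|H(y)-H(z)|^2\le|V(y)-V(z)|$ on $[-N,N]$. As in \cite{LG},
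\[
\Xi\le\liminf_{j\to\infty}\int_0^1(V*\varrho_{1/j})'(u^\theta)\dd\theta .
\]
For $\lambda\in(0,\infty]$ put $\omega(\lambda)=\sup_y[V(y+\lambda)-V(y-\lambda)]$ and
\[
\Lambda_\lambda(s,x)=\Big\{\max_i|u_i(s,x)-u_i(s-\tau(s,x),x)|\le\lambda\Big\}.
\]
On this event $u^\theta_s(x)$ lies in an $\F_{s-\tau(s,x)}$-measurable interval of length $2\lambda$. Lemma \ref{lD} and Fatou's lemma give
\begin{equation}\label{Xi}
\E\big[\Xi(s,x)1_{\{x\in J\}}1_{\Lambda_\lambda(s,x)}\big]\le C\omega(\lambda)\tau(s,x)^{-1/2}.
\end{equation}
Taking $\lambda=\infty$, we see that $\Xi$ is almost surely integrable over $\{\tau(s,x)\ge1/j\}$ for every $j$.

{\bf Step 2.} Let $\varphi:[0,1]\to[0,1]$ be smooth, equal to $0$ near the Dirichlet endpoints and to $1$ near the Neumann endpoints. Let $\Phi_n$ vanish on $(-\infty,0]$, with $\Phi_n''$ continuous, supported in $[e^{-2n},e^{-n}]$, of integral one, and $0\le\Phi_n''(y)\le2/(ny)$. We claim that
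\[
I_n:=\int_0^\sigma\<\Phi_n''(v_s)h_s^2,\varphi\>\dd s\le\frac2n\iint\Xi\,\varphi\,1_{\{v\ge e^{-2n}\}}\dd x\dd s
\]
tends to zero in probability.

The points $x\notin J$ contribute $O(1/n)$. So do the points with $d_x\le e^{-2n}$, since the integrand is at most $Ce^{2n}$. On the support of $\varphi$ we have $\tau(s,x)^{-1/2}\le C(s^{-1/2}+d_x^{-1})$, whose integral over $\{d_x>e^{-2n}\}$ is $O(n)$. By \eqref{Xi}, the remaining contribution from $\Lambda_\lambda$ has expectation at most $C\omega(\lambda)$. Off $\Lambda_\lambda$, uniform continuity of $u_1,u_2$ bounds $\tau(s,x)$ below by a positive random variable. That contribution tends to zero almost surely by Step 1. Since $\omega(\lambda)\to0$ as $\lambda\to0$, the claim follows.

{\bf Step 3.} Apply Lemma \ref{lI} to $\Phi_n$ and $\varphi$, and discard the nonpositive term containing $\Phi_n''|\nabla v|^2$. Let $n\to\infty$ in probability and then take expectations. This gives
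\[
\E\<v_S^+,\varphi\>+\frac12\E\int_0^Sn_s\dd s\le\E\int_0^S\big[\tfrac12\<v_s^+,\varphi''\>+\<1_{\{v_s>0\}}g_s,\varphi\>\big]\dd s .
\]
Near a Dirichlet endpoint take $\varphi$ to be a smoothing of $1\wedge((d_x-a')^+/a)$. Then $(\varphi'')^+$ has mass at most $C/a$ and is supported within distance $2a'$ of an endpoint at which $v^+=0$. Let $a'\to0$ and then $a\to0$.
\end{proof}

Suppose now that $R\not\equiv0$, so that $H\ge0$. Put $R^*=R1_{[-N,N]\cap\{H>5\eta\}}$ and $O=\{\chi_1+\chi_2>0\}$, and define the finite quantity
\[
A(t)=\sup_{s\le t}m(s)+\E\int_0^S\big[\<1_O,1_{\{v_s>0\}}\>+n_s\big]\dd s .
\]
Fix $f\in C_c^\infty(1,4)$ with $f\ge0$ and $\sum_{j\in\mathbb Z}f(2^jy)=1$ for $y>0$. The next lemma is the main estimate. Its error is proportional to $A(t)$, with no additive term, so that the gap can absorb it.

\begin{lemma}\label{lA}
There are $C,\delta_1>0$ such that, for all small $\rho>0$ and all $t\le1$,
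\[
\Big|\E\int_0^S\<f(v_s/\rho),R^*(u_1(s))-R^*(u_2(s))\>\dd s\Big|\le C\rho^{\delta_1}A(t).
\]
\end{lemma}

\begin{proof}
Write $A=A(t)$ and set
\[
\ell=\rho^{1-\gamma/4},\qquad\tau=\rho^{2-\gamma},\qquad R_\ell=R^**\varrho_\ell,\qquad F_s=f(v_s/\rho).
\]
For small $\rho$, $R_\ell$ vanishes on $[-N,N]\cap\{H\le4\eta\}$. Thus, before time $\sigma$, both $R^*(u_i)$ and $R_\ell(u_i)$ vanish unless $\chi_i=1$. Since $|R_\ell'|\le C/\ell$, the term $R_\ell(u_1)-R_\ell(u_2)$ contributes at most $C\rho^{\gamma/4}A$.

Fix $i$ and put
\[
\chi=\chi_i,\qquad\Theta_s=(R^*-R_\ell)(u_i(s)),\qquad X_s=\chi F_s1_{\{0\le s<S\}}.
\]
It remains to estimate $\E\int_0^1\<X_s,\Theta_s\>\dd s$.

{\bf Step 1.} Choose $\Phi$ vanishing on $(-\infty,0]$ with $1_{[\rho,4\rho]}\le\Phi''\le1_{[\rho/2,5\rho]}$. Then $0\le\Phi'\le5\rho$ and $0\le\Phi(y)\le5\rho y^+$. Apply Lemma \ref{lI} with $\varphi=\chi$. The boundary term is nonpositive, $-\<\nabla\Phi(v),\chi'\>=\<\Phi(v),\chi''\>$, and $h^2\le C\rho^{2\gamma}$ where $\Phi''(v)\ne0$. Hence
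\[
\E\int_0^S\<\chi,|\nabla v_s|^21_{\{\rho\le v_s\le4\rho\}}\>\dd s\le C\rho^{2\gamma}A .
\]
Since $\gamma\le1/2$, the process
\[
\mathcal E_s=\big\<\chi,\ \rho^{-2}|\nabla v_s|^21_{\{\rho\le v_s\le4\rho\}}+\rho^{2\gamma-2}1_{\{v_s>0\}}\big\>+\rho^{-1}n_s
\]
therefore satisfies
\begin{equation}\label{en}
\E\int_0^S\mathcal E_s\dd s\le C\rho^{2\gamma-2}A .
\end{equation}

{\bf Step 2.} For almost every $s$ we have $F_s\in H^1$ almost surely. For $r\ge s$,
\[
\|\chi(F_r-F_s)\|^2=\<F_r^2-F_s^2,\chi^2\>-2\<F_r-F_s,\chi^2F_s\>.
\]
Apply Lemma \ref{lI} to both terms. The resulting martingale has bounded integrand, and the gradient part of the drift is
\[
-\big\<\nabla v_r,\nabla\big(\chi^2(F_r-F_s)\rho^{-1}f'(v_r/\rho)\big)\big\>.
\]
By the Cauchy--Schwarz inequality, this is at most $C(\mathcal E_r+\mathcal E_s)$ in absolute value. The terms containing $g$, $h^2$ and $\nu_b$ are at most $C\mathcal E_r$. Thus
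\[
\E\big[1_{\{s<S\}}\|\chi(F_{(s+\tau)\wedge S}-F_s)\|^2\big]\le C\,\E\Big[1_{\{s<S\}}\Big(\tau\mathcal E_s+\int_s^{(s+\tau)\wedge S}\mathcal E_r\dd r\Big)\Big].
\]
Similarly, since $F_0=0$, we have $\E\|\chi F_{r\wedge S}\|^2\le C\E\int_0^S\mathcal E_s\dd s$ for all $r$. The latter bound controls the increments of $X$ across the times $0$ and $S$. Integrating in $s$ and using \eqref{en}, we obtain
\[
\E\int_\R\|X_s-X_{s-\tau}\|^2\dd s\le C\tau\rho^{2\gamma-2}A=C\rho^\gamma A .
\]
The set $\{X\ne0\}$ has measure at most $A$ under $\Pb\otimes\mathrm ds\otimes\mathrm dx$. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{inc}
\E\int_\R\|X_s-X_{s-\tau}\|_1\dd s\le C\rho^{\gamma/2}A .
\end{equation}

{\bf Step 3.} By \eqref{inc} we may replace $X_s$ by $X_{s-\tau}$ in $\E\int_0^1\<X_s,\Theta_s\>\dd s$. We distinguish three regions.

The times $s<2\tau$ contribute at most $C\E\int_0^\tau\|X_s\|_1\dd s\le C\rho^{\gamma/2}A$, again by \eqref{inc}.

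Next, $\|X_s\|_0\le\|X_s\|_1+\|\nabla X_s\|_1$. By \eqref{en} and the Cauchy--Schwarz inequality, $\E\int\|X_s\|_0\dd s\le C\rho^{\gamma-1}A$. So the points with $d_x<\tau^{1/(2+\gamma)}$ contribute at most
\[
C\tau^{1/(2+\gamma)}\rho^{\gamma-1}A=C\rho^{\gamma^2/(2+\gamma)}A .
\]

At all other points $\tau\le\tau(s,x)$. The variable $X_{s-\tau}(x)$ is $\F_{s-\tau}$-measurable. It vanishes outside the event \eqref{Gam}, taken at time $s$ with $u^\theta=u_i$. On that event Lemma \ref{lD} gives
\[
\big|\E[\Theta_s(x)\,|\,\F_{s-\tau}]\big|=\Big|\int_\R R^*\,(q-q*\varrho_\ell)\Big|\le C\rho^{\delta\gamma/4}.
\]
These points contribute at most $C\rho^{\delta\gamma/4}A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pG}]
If $R\equiv0$, Lemma \ref{lT} and Jensen's inequality give $m(t)\le\int_0^tr_N(m(s))\dd s$. Hence $m=0$ by Osgood's lemma.

Otherwise, $h_1+h_2\ge\eta$ on $O$. By \eqref{eta}, on $\{v>0\}$ and before time $\sigma$,
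\[
g\le r_N(v)+R^*(u_1)-R^*(u_2)-\tfrac12\ep k_0\eta1_O .
\]
Insert this in Lemma \ref{lT}, and apply Lemma \ref{lA} at the dyadic scales $\rho\le\rho_0$. The remaining part of the partition of unity is at most $v^+/\rho_0$. Taking the supremum over earlier times, we obtain
\[
cA(t)\le C\rho_0^{\delta_1}A(t)+\int_0^t\big[r_N(m(s))+C\rho_0^{-1}m(s)\big]\dd s,
\]
with $c,C$ independent of $\rho_0$. Choose $\rho_0$ so small that the first term on the right can be absorbed. By concavity, $r_N(y)+C\rho_0^{-1}y$ still satisfies Osgood's condition. Since $m\le A$, we get $m=0$.

In both cases $u_1\le u_2$ on $[0,\sigma]$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}]
Case (a) is Proposition \ref{pG}. Let $R\not\equiv0$, and restrict all paths to $[0,T]$. Let $\Q$ be the law of $(\zeta,B)$, with canonical variable $\omega=(z,w)$. Let $K_i(\omega,\cdot)$ be the conditional law of $Y^{(i)}$ given $(\zeta,B)=\omega$. The data are Borel functions $D_i(\omega)$. Define
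\[
\pi_a(z,w)=\big(z,(w_t+a\vartheta t)_{t\le T}\big).
\]
By the Cameron--Martin theorem, $\Q\circ\pi_a^{-1}$ is equivalent to $\Q$, with densities bounded in $L^2(\Q)$ for $|a|\le1$. With Lusin's theorem this gives
\begin{equation}\label{tr}
\Psi\circ\pi_a\to\Psi\quad\text{in $\Q$-probability as }a\to0
\end{equation}
for every Borel map $\Psi$ into a separable metric space.

For $\ep>0$ consider the probability measure
\[
\Q(\mathrm d\omega)\,K_1(\pi_{-\ep}\omega,\mathrm dy_1)\,K_2(\pi_\ep\omega,\mathrm dy_2).
\]
If an event $\Lambda$ depends only on the path $y$ up to time $t$, then $K_i(\cdot,\Lambda)$ has a version depending only on $z$ and $w|_{[0,t]}$. This property is preserved by $\pi_{\pm\ep}$. As in the Yamada--Watanabe coupling, $w$ is therefore a Brownian motion in the filtration generated by $(z,w,y_1,y_2)$.

The law of $(\pi_{-\ep}\omega,y_1)$ is equivalent to that of $(\zeta,B,Y^{(1)})$. Stochastic integrals of continuous integrands are limits in probability of Riemann sums. Hence $y_1$ satisfies the equation of $Y^{(1)}$ with $w_t-\ep\vartheta t$ in place of $B_t$. By \eqref{k}, this is the equation driven by $w$ with drift $G_1(y_1)-\ep kH(y_1)$ and data $D_1\circ\pi_{-\ep}$. Likewise $y_2$ has drift $G_2(y_2)+\ep kH(y_2)$ and data $D_2\circ\pi_\ep$.

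By Proposition \ref{pG}, $y_1\le y_2$ outside the event that these data are not ordered on $[0,T]$. Let $p_\ep$ be the probability of that event. In case (b), $p_\ep=0$. In case (c), $p_\ep\to0$ by \eqref{tr}.

Fix $(t,x)$ and $a\in\R$, and put
\[
f_1=K_1(\cdot,\{y_t(x)>a\}),\qquad f_2=K_2(\cdot,\{y_t(x)<a\}).
\]
We have shown that $\int(f_1\circ\pi_{-\ep})(f_2\circ\pi_\ep)\dd\Q\le p_\ep$. Letting $\ep\to0$ and using \eqref{tr}, we get $f_1f_2=0$ almost surely. On the original space it follows that
\[
\Pb\{Y_t^{(1)}(x)>a>Y_t^{(2)}(x)\}\le\int f_1\wedge f_2\dd\Q=0 .
\]
Taking $a,t,x$ rational and using continuity completes the proof.
\end{proof}

\section{Proof of Theorem \ref{tE}}

\begin{lemma}\label{lL}
Assume Condition \ref{cK}. Let $H$ be locally H\"older, let $G$ be Borel and continuous at each zero of $H$, and let both have linear growth. Let $(G_n,H_n)$ be either $(G,H)$ for all $n$, or the convolutions of $G1_{[-n,n]}$ and $H1_{[-n,n]}$ with $\varrho_{1/n}$. Let $D$ be admissible, and let $Y^n$ be solutions with coefficients $(G_n,H_n)$ and data $D+a_n$, where $a_n\to a$.

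Then the laws of $(\zeta,B,D,Y^n)$ are tight, and every limit point is the law of a solution with coefficients $(G,H)$ and data $D+a$. In particular, such a solution always exists on some space carrying a copy of $(\zeta,W)$.
\end{lemma}

\begin{proof}
After stopping the boundary data, the BDG inequality and Gronwall's lemma bound all moments of $Y^n_t(x)$, uniformly in $n$, $x$ and $t\le T$. By \eqref{mom}, the variables $[\bar Y^n]_T$ are tight. Also $\tilde Y^n$ converges locally uniformly. This proves tightness.

By Skorokhod's theorem, assume that a subsequence converges almost surely, with $Y^n\to Y$ locally uniformly. The limit $B$ is a Brownian motion in the joint filtration. Since $H_n\to H$ locally uniformly, the stochastic integrals converge in probability by the usual argument. It remains to show that
\[
G_n(Y^n_t(x))\to G(Y_t(x))\quad\text{in probability},\qquad t>0,\ 0<x<1 .
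\]
On $\{H(Y_t(x))=0\}$ this follows from the continuity of $G$ at the zeros of $H$.

Fix $\eta,\ep>0$. Let $\sigma_n$ be the first time at which $\|Y^n_s\|_0$, $[\bar Y^n]_s$ or the absolute value of a boundary datum reaches $N$. Choose $N$ so that $\Pb\{\sigma_n\le t\}\le\ep$ for all $n$. Continue $Y^n$ after $\sigma_n$ as in Section 3, with $h^n_s=H_n(Y^n_{s\wedge\sigma_n})$. By \eqref{int}, there is $\tau\le\tau(t,x)$, independent of $n$, such that on $\{\sigma_n>t-\tau\}$ the oscillation of $h^n_s(x)$ over $[t-\tau,t]$ is at most $\eta$. Lemma \ref{lD} then applies on $\{\sigma_n>t-\tau,\ |h^n_{t-\tau}(x)|\ge2\eta\}$. For open sets $U\subset\R$ it gives
\[
\Pb\{|H_n(Y^n_t(x))|>3\eta,\ Y^n_t(x)\in U\}\le C|U|+\ep .
\]
By Fatou's lemma the same bound holds for $(H,Y)$.

Since $G_n\to G$ a.e., the theorems of Lusin and Egorov provide an open set $U$ of arbitrarily small measure such that, on $[-N,N]\setminus U$, $G$ is continuous and $G_n\to G$ uniformly. Letting $|U|\to0$, then $\ep\to0$, and then $\eta\to0$ gives the required convergence.

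For the last assertion, note that the mollified coefficients are Lipschitz, so that $Y^n$ exists by Picard iteration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tE}]
Condition \ref{cG} implies that $G$ is continuous at the zeros of $H$. By Lemma \ref{lL}, we may fix for each $a$ a solution $Y^a$ with data $D+a$. Finitely many solutions can be realized on one filtered space by making them conditionally independent given $(\zeta,B)$. By Theorem \ref{tC}(c), the function
\[
L(a)=\E\int_0^\infty e^{-t}\<\arctan Y^a_t,1\>\dd t
\]
is nondecreasing. So it has at most countably many discontinuities.

Let $a$ be a point of continuity, and let $Y,Y'$ be two solutions with data $D+a$ on the same space. Adjoin $Y^{a\pm1/n}$ to this space. By Theorem \ref{tC}(c), both $Y$ and $Y'$ lie between $Y^{a-1/n}$ and $Y^{a+1/n}$. Therefore
\[
\E\int_0^\infty e^{-t}\|\arctan Y_t-\arctan Y'_t\|_1\dd t\le L(a+1/n)-L(a-1/n)\to0 .
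\]
Thus pathwise uniqueness holds for $D+a$. By the Yamada--Watanabe theorem (see \cite{Ku}), $Y^a$ is strong.

Finally, take points of continuity $a_n\uparrow0$. The strong solutions $Y^{a_n}$ are defined on the original space and increase with $n$. They are tight by Lemma \ref{lL}, so they converge locally uniformly in probability. Their limit is $(\G_t)$-adapted, and by Lemma \ref{lL} it is a solution with data $D$.
\end{proof}

\section{Proof of Theorem \ref{tN}}

{\bf Step 1.} Let $X$ solve \eqref{sde}, and put $F(y)=\int_0^y\mathrm dz/G(z)$. The map $F$ is increasing and locally bi-Lipschitz, and $F'$ is locally absolutely continuous. The It\^o--Tanaka formula gives
\[
\dd F(X_t)=\Big[1-\frac{\alpha(X_t^+)^{\alpha+2\beta-1}}{2G(X_t)^2}\Big]\dd t+\frac{H(X_t)}{G(X_t)}\dd B_t .
\]
This drift is nonincreasing near zero and locally Lipschitz elsewhere, and $H/G$ is locally $1/2$-H\"older. The Yamada--Watanabe argument gives pathwise uniqueness for $F(X)$, and hence for $X$.

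\medskip
{\bf Step 2.} The function $Y_0$ is a stationary solution of \eqref{spde}, on every probability space. We construct a second solution. For small $a>0$ let $Y^a$ be a solution with data $D+a$, given by Lemma \ref{lL}. Then $v=Y^a-Y_0$ satisfies
\[
v_t=a+\int_0^tP_{t-s}\big[((Y_s^a)^+)^\alpha\big]\dd s+\int_0^tP_{t-s}(H(Y^a_s)e)\cdot\mathrm dB_s .
\]
Put $\lambda=1/(1-2\alpha)$ and $w(t)=a+t^\lambda$, so that $\sqrt t\le w(t)^{1/2-\alpha}$. The constants $K>1$ and $c_1\in(0,1/4)$ will be fixed in Step 3, independently of $a$. Let $\sigma$ be the first time at which $\max_xv_t(x)\ge Kw(t)$. For $s\le\sigma$,
\begin{equation}\label{sup}
(Y^a_s(y))^+\le Kw(s)1_{\{|y-1/2|^2\le Kw(s)\}} .
\end{equation}
Let $Z$ be the stochastic convolution above, with its integrand multiplied by $1_{\{s\le\sigma\}}$. Put $\ep=(2\beta-1)/4$. By \eqref{sup}, for $s\le\sigma$,
\[
|P_r(H(Y_s^a)e)|\le Cw(s)^\beta\big(1\wedge\sqrt{w(s)/r}\,\big)\le Cw(s)^\beta(w(s)/r)^{1/2-\ep}.
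\]
Hence $\|Z_t(x)\|_{L^p(\Omega)}\le C_pw(t)^{1+\ep}$ for all $p$, as long as $w(t)\le1$. Interpolating with \eqref{mom} and applying Kolmogorov's criterion with large $p$ gives
\[
\E\sup_{t:\,w(t)\le2^{-j}}\|Z_t\|_0\le C2^{-j(1+\ep/2)},\qquad j\ge0,
\]
uniformly in $a$. Summing over large $j$, we find $t_0,a_0>0$, as small as we wish, such that for every $a<a_0$ the event
\[
\Lambda=\{\|Z_t\|_0\le c_1w(t)\text{ for all }t\le t_0\}
\]
has probability at least $1/2$.

\medskip
{\bf Step 3.} On $\Lambda$, for $t\le t_0\wedge\sigma$, \eqref{sup} gives
\[
v_t\le a+C\sqrt t\,(Kw(t))^{\alpha+1/2}+c_1w(t)\le(2+CK^{\alpha+1/2})w(t),
\]
with $C$ independent of $K$. Since $\alpha<1/2$, we can fix $K>2+CK^{\alpha+1/2}$. Then $\sigma>t_0$ on $\Lambda$.

We claim that on $\Lambda$,
\begin{equation}\label{low}
v_t(x)>c_1w(t)\qquad\text{whenever }t\le t_0\text{ and }|x-\tfrac12|^2\le w(t).
\end{equation}
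If $t^\lambda\le a$, this follows from $v_t\ge a-c_1w(t)$ and $c_1<1/4$. Suppose that \eqref{low} first fails at a time $t$ with $t^\lambda>a$, at the point $x$. Then $w(t)\le2t^\lambda\le2t$. For $s\in[t/4,t/2]$ and $|y-\frac12|^2\le c_1w(s)/2$ we have
\[
w(s)\ge4^{-\lambda}w(t),\qquad Y^a_s(y)\ge c_1w(s)/2,\qquad p_{t-s}(x,y)\ge ct^{-1/2}.
\]
Consequently
\[
v_t(x)\ge c\sqrt t\,(c_1w(t))^{\alpha+1/2}-c_1w(t)\ge\big(c'c_1^{\alpha+1/2}-c_1\big)w(t),
\]
where $c'>0$ does not depend on $c_1$ or $a$. Fix $c_1$ so small that $c'c_1^{\alpha+1/2}>2c_1$. We reach a contradiction, which proves \eqref{low}.

Thus $\Pb\{Y^a_{t_0}(\frac12)\ge c_1t_0^\lambda\}\ge1/2$ for all $a<a_0$. Letting $a\to0$ in Lemma \ref{lL} yields a solution with data $D$ that satisfies the same inequality. Its law differs from that of the stationary solution $Y_0$, which is a solution on the same space with the same noise. \qed

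\begin{thebibliography}{99}\small

\bibitem{ABGS} Anzeletti, L., Butkovsky, O., Gerencs\'er, M. and Shaposhnikov, A. (2025): Uniqueness for stochastic differential equations in Hilbert spaces with irregular drift. arXiv:2512.25003.

\bibitem{BGP} Bally, V., Gy\"ongy, I. and Pardoux, E. (1994): White noise driven parabolic SPDEs with measurable drift. \textit{J. Funct. Anal.} {\bf120}, 484--510.

\bibitem{Ba} Barlow, M. T. (1982): One dimensional stochastic differential equations with no strong solution. \textit{J. London Math. Soc.} {\bf26}, 335--347.

\bibitem{DFPR} Da Prato, G., Flandoli, F., Priola, E. and R\"ockner, M. (2013): Strong uniqueness for stochastic evolution equations in Hilbert spaces perturbed by a bounded measurable drift. \textit{Ann. Probab.} {\bf41}, 3306--3344.

\bibitem{DR} Debussche, A. and Romito, M. (2014): Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise. \textit{Probab. Theory Related Fields} {\bf158}, 575--596.

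\bibitem{FP} Fournier, N. and Printems, J. (2010): Absolute continuity for some one-dimensional processes. \textit{Bernoulli} {\bf16}, 343--360.

\bibitem{FV} Friz, P. K. and Victoir, N. B. (2010): \textit{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press.

\bibitem{Gy} Gy\"ongy, I. (1995): On non-degenerate quasi-linear stochastic partial differential equations. \textit{Potential Anal.} {\bf4}, 157--171.

\bibitem{GP} Gy\"ongy, I. and Pardoux, E. (1993): On quasi-linear stochastic partial differential equations. \textit{Probab. Theory Related Fields} {\bf94}, 413--425.

\bibitem{Ku} Kurtz, T. G. (2007): The Yamada--Watanabe--Engelbert theorem for general stochastic equations and inequalities. \textit{Electron. J. Probab.} {\bf12}, 951--965.

\bibitem{LG} Le Gall, J.-F. (1983): Applications du temps local aux \'equations diff\'erentielles stochastiques unidimensionnelles. \textit{Lecture Notes in Math.} {\bf986}, 15--31. Springer, Berlin.

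\bibitem{LXY} Li, P.-S., Xiong, J. and Yang, X. (2026): Pathwise uniqueness for the stochastic heat equation with a $3/4$-H\"older diffusion coefficient. arXiv:2611.26544.

\bibitem{MMP} Mueller, C., Mytnik, L. and Perkins, E. (2014): Nonuniqueness for a parabolic SPDE with $\frac34-\ep$-H\"older diffusion coefficients. \textit{Ann. Probab.} {\bf42}, 2032--2112.

\bibitem{MN} Mytnik, L. and Neuman, E. (2014): Pathwise uniqueness for the stochastic heat equation with H\"older continuous drift and noise coefficients. arXiv:1405.4630.

\bibitem{MP} Mytnik, L. and Perkins, E. (2011): Pathwise uniqueness for stochastic heat equations with H\"older continuous coefficients: the white noise case. \textit{Probab. Theory Related Fields} {\bf149}, 1--96.

\bibitem{MPS} Mytnik, L., Perkins, E. and Sturm, A. (2006): On pathwise uniqueness for stochastic heat equations with non-Lipschitz coefficients. \textit{Ann. Probab.} {\bf34}, 1910--1959.

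\bibitem{N} Nakao, S. (1972): On the pathwise uniqueness of solutions of one-dimensional stochastic differential equations. \textit{Osaka J. Math.} {\bf9}, 513--518.

\bibitem{RS} Rippl, T. and Sturm, A. (2013): New results on pathwise uniqueness for the heat equation with colored noise. \textit{Electron. J. Probab.} {\bf18}, 1--46.

\bibitem{XY} Xiong, J. and Yang, X. (2020): SPDEs with non-Lipschitz coefficients and nonhomogeneous boundary conditions. arXiv:2006.01009.

\bibitem{YW} Yamada, T. and Watanabe, S. (1971): On the uniqueness of solutions of stochastic differential equations. \textit{J. Math. Kyoto Univ.} {\bf11}, 155--167.

\bibitem{Z} Zvonkin, A. K. (1974): A transformation of the phase space of a diffusion process that removes the drift. \textit{Math. USSR Sb.} {\bf22}, 129--149.

\end{thebibliography}
\end{document}
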